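# The optimal Fluidyne engine

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fluidyne is a Stirling engine whose piston and displacer are liquid columns. Its polytropic model has been solved for small oscillations and optimized numerically over the phase shift. We solve the optimization exactly, at finite amplitude and over all motions that fit in the tubes. For every temperature ratio and every polytropic index up to the adiabatic one, we obtain the largest work available at each efficiency and the cycle that delivers it. Under an explicit condition a freely oscillating displacer suffices, and a suitable load makes the nonlinear piston equation settle on motions arbitrarily close to the optimum. We also obtain a sharp efficiency ceiling valid for all proportions of the engine, and we solve the corresponding problem for an isothermal engine with an imperfect regenerator.

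## I. INTRODUCTION

The Fluidyne engine, due to West [1], is a hot-air pump without solid pistons. One liquid column shuttles air between a hot and a cold zone, and the resulting pressure changes drive a second column that delivers work.

Romanelli [2] described this engine with a polytropic model [3] that contains Schmidt's isothermal theory [4] as a special case. He linearized the piston equation, obtained its amplitude, and computed the work and efficiency numerically as functions of the phase shift. The model was later applied to engines with a small temperature difference [5]. These studies do not control the nonlinear terms of the liquid piston equation, and they do not determine the best performance that the engine allows.

Sinusoidal motion is known to be suboptimal in Stirling engines [6]. Briggs et al. [7] evaluated the work of the ideal Stirling waveform and optimized higher harmonics numerically. Craun and Bamieh [8] treated the displacer motion as a control problem, and piston paths have been optimized numerically in models with losses [9,10]. Exact efficiencies are available for prescribed cycles [11,12]. We know of no exact determination of the work–efficiency limit over all motions.

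Here we obtain that limit for the model of Ref. [2]. We use two classical ideas: slicing a cycle along adiabats [13], and keeping the slices that exceed a threshold [14]. The maximum-work end of our curve is the familiar ideal Stirling cycle. The new results are the complete curve, its realization by a single cycle, and the efficiency ceiling that follows from it.

Section II sets out the model and treats the piston without linearizing. Section III constructs the optimal cycles. Section IV gives explicit limits and compares them with sinusoidal motion, and Sec. V concludes.

## II. LIQUID PISTON ENGINE AT FINITE AMPLITUDE

Let $x$ and $y$ be the displacements of piston and displacer in tubes of section $a$. The total gas volume is $V=V_0+ax$, the hot volume is $u\equiv V_2=V_{20}+ay$, and the cold volume is $V_1=V-u$. We take from Refs. [2,3] the pressure and the absorbed heat,

$$P=\frac{C\,V^{1-\beta}}{S},\qquad S=\alpha V-(\alpha-1)u,\tag{1}$$

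$$dQ=\frac{P}{\gamma-1}\left[\delta\,dV+(\alpha-1)\frac{V_1dV_2-V_2dV_1}{S}\right].\tag{2}$$

Here $\alpha=T_h/T_c>1$ is the ratio of reservoir temperatures, $\gamma=c_P/c_V$, $\beta\in[0,\gamma]$ is the polytropic index, and $\delta=\gamma-\beta$. The constant $C$ is fixed by requiring atmospheric pressure $P_0$ at $x=y=0$. As in Ref. [2], the work is $W=\oint P\,dV$, the heat $Q_{in}$ is the integral of the positive part of $dQ$, and the efficiency is $\eta=W/Q_{in}$.

The strokes are limited by $|x|\le X$ and $|y|\le y_0$. The state $(V,u)$ therefore lies in the rectangle

$$\mathcal R=[V_-,V_+]\times[u_-,u_+],\qquad 0\le u_-<u_+\le V_-,\tag{3}$$

where $V_\pm=V_0\pm aX$ and $u_\pm=V_{20}\pm ay_0$. The inequalities say that neither zone can have negative volume. If $\delta=0$ we also require $u_->0$. A *free* displacer follows $y=y_0\sin\omega_dt$, and a *driven* one may follow any periodic law.

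The piston, of mass $m$ and gravitational stiffness $k$, obeys

$$m\ddot x+b\dot x+kx=a(P-P_0)-F(t).\tag{4}$$

The load consists of a damper $b$ and a force $F$ with the period of $y$. Reference [2] has $F=0$. The local frequency of the piston is given by

$$m\omega^2(x,y)=k+a^2P\left(\frac{\beta-1}{V}+\frac{\alpha}{S}\right),\tag{5}$$

which is positive because $S\le\alpha V$. Let $\omega_1$ and $\omega_2$ be the minimum and maximum of $\omega$ on $\mathcal R$, and suppose that

$$c\equiv b/m>\omega_2-\omega_1 .\tag{6}$$

We apply a standard convergence argument for damped oscillators [15]. Continue $P$ linearly in $x$ beyond $|x|=X$. Let $\tilde x(t)$ be a trial motion that satisfies Eq. (4) up to a residual force $G(t)$, with $|G|\le G_0$. By the mean value theorem, $z=x-\tilde x$ obeys $\ddot z+c\dot z+K(t)z=-G/m$ with $\omega_1^2\le K\le\omega_2^2$.

Put $\Omega^2=\omega_1\omega_2+c^2/4$, $p=\dot z+cz/2$, $q=\Omega z$ and $H=p^2+q^2$. Then

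$$\dot H=-cH+2pq\,\frac{\omega_1\omega_2+c^2/2-K}{\Omega}-\frac{2pG}{m}\le-2\nu H+\frac{2G_0}{m}\sqrt H,\tag{7}$$

where $2\nu=c-\max_{i}|\omega_1\omega_2+c^2/2-\omega_i^2|/\Omega$. The rate $\nu$ is positive by Eq. (6), since

$$(\omega_1\omega_2+c^2/2-\omega_i^2)^2-c^2\Omega^2=\omega_i^2\left[(\omega_2-\omega_1)^2-c^2\right].$$

Applied to two true solutions, for which $G=0$, Eq. (7) shows that the evolution over one period is a contraction. There is thus a unique periodic solution $x$, and it attracts at rate $\nu$. If $\tilde x$ has the same period, evaluating Eq. (7) at the maximum of $H$ gives

$$|x(t)-\tilde x(t)|\le\frac{G_0}{m\nu\Omega}.\tag{8}$$

Whenever this bound keeps $x$ inside the stroke, $x$ solves the original equation and attracts every motion that stays inside the stroke.

With $F=0$, Eq. (8) gives a rigorous error bar for the linear solution of Ref. [2]. Moreover, any smooth motion with the period of $y$ and $|\tilde x|<X$ becomes the stable steady state if $F$ is chosen to cancel its residual. The load then receives the net work $W$ in each cycle. Optimizing over loads therefore amounts to optimizing over closed curves in $\mathcal R$.

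## III. OPTIMAL FLUIDYNE CYCLES

Define

$$s=PV^\gamma=\frac{CV^{1+\delta}}{S},\qquad h(V)=\frac{V^{1-\gamma}}{\gamma-1}.\tag{9}$$

The identity $S\,dV-V\,dS=(\alpha-1)(V_1dV_2-V_2dV_1)$ turns Eq. (2) into $dQ=h\,ds$. Also $P\,dV=-s\,dh$. Hence

$$W=\oint h\,ds,\qquad Q_{in}=\oint h\,\max(ds,0).\tag{10}$$

The curves of constant $s$, which we call adiabats, are

$$u=f_s(V)=\frac{\alpha V-(C/s)V^{1+\delta}}{\alpha-1}.\tag{11}$$

The function $f_s$ is concave in $V$ and increasing in $s$. Along an adiabat the ratio $w=u/V$ is nonincreasing in $V$, and strictly decreasing if $\delta>0$. At fixed $u$,

$$\frac{\partial\ln s}{\partial\ln V}=\sigma(w)\equiv1+\delta-\frac{\alpha}{\alpha-(\alpha-1)w}.\tag{12}$$

The function $\sigma$ is decreasing and vanishes at

$$w=\lambda\equiv\frac{\alpha\delta}{(\alpha-1)(1+\delta)}.\tag{13}$$

Adiabats therefore rise above the line $u=\lambda V$ and fall below it. On the two horizontal edges of $\mathcal R$, the functions $s_\pm(V)=s(V,u_\pm)$ decrease while $u_\pm>\lambda V$ and increase afterwards.

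An adiabat may leave $\mathcal R$ and enter it again. We call each connected piece inside $\mathcal R$ an *arc*. If an arc spans $A\le V\le B$, we call $B/A$ its *ratio*. Let $s_*=s_+(V_*)$ be the minimum of $s_+$ on $[V_-,V_+]$.

For $\min s_-\le s\le s_*$ there is a single arc, spanning $\{V:s_-(V)\le s\}$. Its ratio increases strictly with $s$ until the arc spans the whole stroke. We denote the ratio at $s=s_*$ by $r_*$.

For $s>s_*$ an interval around $V_*$ is cut out, leaving at most a left arc and a right arc. The inner end of each lies on the top edge and moves away from $V_*$ as $s$ grows. If the outer end is at $V_\pm$, the ratio decreases strictly. Otherwise the outer end lies on the bottom edge, and Eq. (12) gives

$$\frac{d\ln(B/A)}{d\ln s}=\frac1{\sigma(w_B)}-\frac1{\sigma(w_A)}\le0.\tag{14}$$

The sign follows because $w_A\ge w_B$ and both values of $\sigma$ have the same sign, negative on a left arc and positive on a right one. Equality requires $\delta=0$, and the ratio is then $u_+/u_-=r_*$.

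As $s\downarrow s_*$, the left and right arcs tend to parts of the arc at $s_*$. Thus $r_*$ is the largest ratio, and it is the only value that the ratio can keep over an interval of $s$.

For $1\le r\le r_*$, let $\mathcal D_r$ be the union of all arcs with ratio at least $r$. By the monotonicity just shown, there are levels $s_0\le s_*\le s_L,s_R$ such that $\mathcal D_r$ is the part of $\mathcal R$ where $s\ge s_0$, with $s\le s_L$ to the left of $V_*$ and $s\le s_R$ to its right. We define

$$W_r=\int ds\sum_{\text{arcs in }\mathcal D_r}[h(A)-h(B)],\qquad Q_r=\int ds\sum_{\text{arcs in }\mathcal D_r}h(A),\tag{15}$$

and $\eta_r=W_r/Q_r$.

Now consider any closed, piecewise continuously differentiable curve in $\mathcal R$ in which the displacer, or else the piston, makes at most $n$ round trips. The other column may move arbitrarily. Counting crossings of a horizontal or vertical half-line shows that the clockwise winding number about any point is at most $n$.

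By Sard's theorem, almost every adiabat is crossed finitely often and transversally. We may therefore use $s$ as the integration variable in Eq. (10). A *heating* crossing, with $ds>0$, contributes $h$ to both $W$ and $Q_{in}$. A *cooling* crossing contributes $-h$ to $W$ only.

Fix an arc, and let $\mathcal N(V)$ be the winding number about the point of its adiabat with abscissa $V$. This number vanishes just outside the arc. As $V$ grows, it jumps by $+1$ at heating crossings and by $-1$ at cooling ones. The arc thus contributes $\int_A^B\mathcal N\,V^{-\gamma}dV$ to $W$.

For each positive value $j\le\max\mathcal N\le n$, let $A_j$ be the first place where $\mathcal N\ge j$. Each $j$ requires its own heating crossing at $A_j$. The contribution to $Q_{in}$ is therefore at least $\sum_jh(A_j)$, and the contribution to $W$ is at most $\sum_j[h(A_j)-h(B)]$. With $\kappa=1-r^{1-\gamma}$, the contribution to $W-\kappa Q_{in}$ is at most

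$$\sum_j\left[r^{1-\gamma}h(A_j)-h(B)\right]\le n\max\{0,\;h(rA)-h(B)\}.$$

The right side is positive exactly when $B/A>r$. Summing over arcs and integrating over $s$, we obtain

$$W-\kappa\,Q_{in}\le n\,(W_r-\kappa\,Q_r),\qquad 1\le r\le r_*.\tag{16}$$

Equality is attained with $n=1$. The region $\mathcal D_r$ lies between a lower graph $\ell=\max(u_-,f_{s_0})$ and an upper graph $U$, equal to $\min(u_+,f_{s_L})$ left of $V_*$ and to $\min(u_+,f_{s_R})$ right of it. By concavity, $U$ rises to $u_+$ and then falls, so the set where $U\ge u_-$ is an interval. Let the gas expand along $U$ and be compressed along $\ell$ over this interval, closing the cycle with isochores where needed. For almost every $s$, this cycle crosses only the arcs of $\mathcal D_r$, heating once at $A$ and cooling once at $B$. Its work and heat are exactly $W_r$ and $Q_r$.

At $r=r_*$ the right side of Eq. (16) vanishes, which bounds the efficiency. At $r=1$ it gives $W/n\le W_1$. For $r<r_*$ we have $\eta_r>\kappa$, so any cycle with $W>0$ and $\eta\ge\eta_r$ satisfies

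$$W(1-\kappa/\eta_r)\le W-\kappa Q_{in}\le nW_r(1-\kappa/\eta_r).$$

Finally, $\eta_r$ is a weighted mean of $1-(A/B)^{\gamma-1}$ over the arcs of $\mathcal D_r$. It increases continuously with $r$ and tends to $1-r_*^{1-\gamma}$. This proves our main result.

*Among all cycles in $\mathcal R$ with efficiency at least $\eta_r$, the largest work per round trip is $W_r$, and the boundary of $\mathcal D_r$ attains it. The curve $(\eta_r,W_r)$ is the exact work–efficiency limit of the engine. It runs from the absolute maximum of work, $W_1$, to the least upper bound of the efficiency,*

$$\eta_*=1-r_*^{1-\gamma}.\tag{17}$$

It remains to see when a free displacer suffices. Suppose that the lowest arc of $\mathcal D_r$, at level $s_0$, is monotonic. Then $\ell$ is monotonic. It also reaches $u_-$, since otherwise slightly lower arcs would span the whole stroke and belong to $\mathcal D_r$. During the cycle, $u$ then rises once from $u_-$ to $u_+$ and falls once, so the cycle can be timed with $y=y_0\sin\omega_dt$. Any horizontal segments become instantaneous swings of the piston at the turning points of the displacer.

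These swings can be smoothed with arbitrarily small loss. Parametrize the cycle by arc length and write $y=y_0\sin\theta$, with $\theta$ nondecreasing and absolutely continuous. Smooth $x$ and $\theta$ by convolution, shrink $x$ slightly, and mix into $\theta$ a small fraction of a uniform rotation. The new $\theta$ has a positive derivative and can be identified with $\omega_dt$. The approximations converge uniformly, and their derivatives converge in $L^1$, so $W$ and $Q_{in}$ converge. By Sec. II, each approximation is a stable solution of Eq. (4) for a suitable load.

The lowest arc is monotonic *for every $r$* if the line $u=\lambda V$ misses the interior of $\mathcal R$. This always happens when $\alpha\le1+\delta$ or $\beta=\gamma$. The same conclusion holds if

$$(1+\delta)\left(\frac{V_-}{V_+}\right)^{\delta}\left(1-\frac{\alpha-1}{\alpha}\,\frac{u_-}{V_+}\right)\ge1.\tag{18}$$

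Indeed, Eq. (18) says that the adiabat through the corner $(V_+,u_-)$ falls over the whole stroke. Its level is then at least $s_0$, and $f_s'$ increases with $s$. For air with $1\le\beta<1.4$ and $u_-=0$, Eq. (18) holds for all compression ratios up to $2.3$.

## IV. WORK AND EFFICIENCY LIMITS

The limit is especially simple when $u_-\le\lambda V_-$ and $u_+\ge\lambda V_+$. All arcs then start at $V_-$, and $r_*=V_+/V_-$. The optimal cycle is an Otto cycle between $V_-$ and $V_r=rV_-$, joined to an ideal Stirling cycle between $V_r$ and $V_+$. With $D(V)=P(V,u_+)-P(V,u_-)$, Eq. (15) becomes

$$W_r=\frac{r^{\gamma-1}-1}{\gamma-1}V_rD(V_r)+\int_{V_r}^{V_+}D\,dV,\qquad Q_r=\frac{r^{\gamma-1}}{\gamma-1}V_rD(V_r).\tag{19}$$

As an example, take the values $\alpha=10$, $\beta=1.25$, $\gamma=1.4$, $V_0=1.5$ and $V_{20}=0.5$ of Ref. [2]. We set $P_0=1$ and $aX=ay_0=0.5$, the largest equal strokes allowed by Eq. (3). Condition (18) holds, and the integral in Eq. (19) is elementary in the variable $V^{1/4}$. It gives

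| $r$ | $W_r$ | $\eta_r$ |
|---|---|---|
| 1 | 1.88 | 0.072 |
| 1.3 | 1.28 | 0.189 |
| 2 | 0.64 | 0.242 |

The last cycle needs no instantaneous swing.

We compare this with the sinusoidal family of Ref. [2], $x=X\sin\phi\,\sin(\omega_dt-\phi)$. Its work $W(\phi)$ is the integral of $P_u=C(\alpha-1)V^{1-\beta}/S^2$ over the enclosed ellipse, where the subscript denotes a partial derivative. In the example $V\ge1$, so dropping the factor $V^{-1/4}$ gives an upper bound, which is Schmidt's integral. At resonance, with $C=10.5\times1.5^{1/4}$,

$$W(\pi/2)<2\pi C\,\frac{2.25}{45.25}\left(\frac{10.5}{\sqrt{65}}-1\right)<1.10 .$$

The maximum work is more than 70% larger.

The area formula also proves, for all admissible parameters, the numerical observation of Ref. [2] that the work peaks beyond resonance. For $\phi<\pi/2$, the vertical chord of the ellipse at $x$ is centered at $d=xy_0\cot\phi/X$, and replacing $\phi$ by $\pi-\phi$ reverses $d$. Write $g(x,y)=P_u$ and pair the chords at $\pm x$. Then $W(\pi-\phi)-W(\phi)$ is an integral, over $x>0$ and the position $v$ along the chord, of

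$$g(x,v-d)-g(x,v+d)+g(-x,v+d)-g(-x,v-d)=-\int_{-x}^{x}\!\int_{v-d}^{v+d}g_{xy}\,dy'\,dx'.\tag{20}$$

Here $g_{xy}<0$, because $P_{uu}>0$ and $\partial_V\ln P_{uu}=(1-\beta)/V-3\alpha/S<0$. The difference is therefore positive, and near $\pi/2$ it exceeds a positive multiple of $\cot\phi$. Hence $W'(\pi/2)>0$, and every maximum lies at $\phi>\pi/2$.

In the linearized model, $\mathcal R$ is a parallelogram in the $(s,h)$ plane, and $Q_{in}$ is $h(V_0)$ times the width of the ellipse in $s$. The area of an ellipse is $\pi/4$ times this width times its longest chord at fixed $s$. No chord exceeds the longest arc, and no ellipse fills more than $\pi/4$ of the parallelogram. At small amplitude, therefore, *any* sinusoidal motion obeys $\eta\le(\pi/4)\eta_*$ and $W\le(\pi/4)W_1$ to leading order.

Next we maximize Eq. (17) over the proportions of the engine. For $\delta>0$, an adiabat can be written as

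$$f=\frac{\alpha}{\alpha-1}V\left[1-(V/V_e)^\delta\right].$$

Its apex is at $V_a=V_e/\Lambda$, where $\Lambda=(1+\delta)^{1/\delta}$, and has height $\lambda V_a$. By Eq. (3), every arc satisfies $0\le f\le A$. Hence $B\le V_e$, and $f(A)\le A$ gives $B/A\le\alpha^{1/\delta}$.

If $\alpha>1+\delta$, so that $\lambda<1$, there is a stronger bound. When $A\ge V_a$, the ratio is at most $\Lambda$. When $B\le V_a$, we have $A\ge f(B)\ge\lambda B$, so the ratio is at most $1/\lambda$. Otherwise the arc contains the apex, so $A\ge\lambda V_a$ and the ratio is at most $\Lambda/\lambda$. Consequently

$$\eta\le1-r_{\max}^{1-\gamma},\qquad r_{\max}=\begin{cases}\alpha^{1/\delta},&\alpha\le1+\delta,\\[4pt]\dfrac{(1+\delta)^{1+1/\delta}}{\delta}\,\dfrac{\alpha-1}{\alpha},&\alpha\ge1+\delta.\end{cases}\tag{21}$$

This ceiling is sharp. For $u_-=0$, $V_+=V_e$ and $u_+=V_-=V_e/r_{\max}$, the adiabat stays in $\mathcal R$ over the whole stroke, so $r_*=r_{\max}$.

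Reference [2] noted that the efficiency of a given engine saturates as $\alpha\to\infty$. Equation (21) gives the saturation value over all engines obeying Eq. (3) and all motions. For air it is $0.567$ when $\beta=1$ and $0.695$ when $\beta=1.25$.

The ceiling never exceeds the Carnot value $\eta_C=1-1/\alpha$ if $\beta\le1$. For $\beta>1$ it does exceed it, at least when $1<\alpha\le1+\delta$. This is possible because the model's gas temperatures leave the interval $[T_c,T_h]$, and because Eq. (2) adds the heats of both zones before taking the positive part. Thus $\eta$ should not be read as work per unit of heat drawn from the hot reservoir.

We can also optimize that second efficiency in the isothermal case $\beta=1$. Take $u_->0$ and a regenerator of negligible volume and effectiveness $\varepsilon<1$. For $N$ moles, $C=NR_gT_h$, where $R_g$ is the gas constant. The fraction of gas in the hot zone is $\chi=u/S$, which depends on $w$ alone. Since $\alpha V/S=1+(\alpha-1)\chi$, we find

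$$W=NR_g\Delta T\oint\ln(V_+/V)\,d\chi,\qquad \oint P\,du=W/\eta_C,\tag{22}$$

with $\Delta T=T_h-T_c$. The hot reservoir supplies $\oint P\,du$, together with $(1-\varepsilon)c_P\Delta T$ for each mole that enters the hot zone. Thus

$$Q_h=W/\eta_C+(1-\varepsilon)c_PN\Delta T\,M,\qquad M=\oint\max(d\chi,0),\tag{23}$$

and $\eta_h=W/Q_h$ is an increasing function of $W/M$.

The argument of Sec. III now applies with $\chi$ in place of $s$ and $\ln(V_+/V)$ in place of $h$, each heating crossing contributing unity to $M$. The arcs are pieces of the rays $u=wV$, with ratio

$$\frac BA=\min\left\{r_0,\ \frac{wV_+}{u_-},\ \frac{u_+}{wV_-}\right\},\qquad r_0=\min\left\{\frac{V_+}{V_-},\frac{u_+}{u_-}\right\}.$$

Each index $j$ in the crossing count contributes at most $\ln(B/A)-\ln r$ to the left side of

$$\frac{W}{NR_g\Delta T}-M\ln r\le n\int\max\left\{0,\ \ln\frac{B}{rA}\right\}d\chi,\qquad 1\le r\le r_0.\tag{24}$$

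Equality holds, with $n=1$, for the boundary of the part of $\mathcal R$ between the rays $w=ru_-/V_+$ and $w=u_+/(rV_-)$. As before, these cycles give the largest work at each $\eta_h$. The rays are monotonic, so a free displacer always suffices. Taking $r=r_0$ gives the sharp bound

$$\frac1{\eta_h}\ge\frac1{\eta_C}+\frac{(1-\varepsilon)\gamma}{(\gamma-1)\ln r_0}.\tag{25}$$

Expressions of this type are known for prescribed ideal cycles [11]. Equation (25) holds for every cycle that produces work.

## V. CONCLUSIONS

We have replaced the numerical study over the phase shift by an exact optimization over all motions of the Fluidyne engine. The optimal cycle encloses precisely the adiabatic arcs whose volume ratio exceeds a threshold, and varying this threshold traces the whole work–efficiency limit. The construction requires no small amplitudes. It also gives a sharp efficiency ceiling and the exact limit for the isothermal engine with imperfect regeneration.

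Three restrictions should be kept in mind. First, $W$ is the work done by the gas, as in Ref. [2]. Flow losses are not deducted, and they would penalize fast swings [7]. Second, the load that realizes an optimal cycle must in general return energy during part of the period, as a crank and flywheel do. Third, when the lowest arc is not monotonic, Eq. (16) remains valid and is attained with a driven displacer, but we have not determined the best performance with a free one.

## REFERENCES

1. C. D. West, *Liquid Piston Stirling Engines* (Van Nostrand Reinhold, New York, 1983).
2. A. Romanelli, "The Fluidyne engine," Am. J. Phys. **87**, 33 (2019); arXiv:1812.11100.
3. A. Romanelli, "Alternative thermodynamic cycle for the Stirling machine," Am. J. Phys. **85**, 926 (2017).
4. G. Schmidt, "Theorie der Lehmann'schen kalorischen Maschine," Z. Ver. Dtsch. Ing. **15**, 1 (1871).
5. A. Romanelli, "Stirling engine operating at low temperature difference," arXiv:2003.07157 (2020).
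6. S. Ranieri, G. A. O. Prado and B. D. MacDonald, "Efficiency reduction in Stirling engines resulting from sinusoidal motion," Energies **11**, 2887 (2018).
7. M. H. Briggs, J. M. Prahl and K. A. Loparo, "Improving power density of free-piston Stirling engines," NASA/TM-2016-219383 (2016).
8. M. Craun and B. Bamieh, "Optimal periodic control of an ideal Stirling engine model," J. Dyn. Syst. Meas. Control **137**, 071002 (2015).
9. R. Masser et al., "Optimized piston motion for an alpha-type Stirling engine," Entropy **22**, 700 (2020).
10. R. Paul and K. H. Hoffmann, "Cyclic control optimization algorithm for Stirling engines," Symmetry **13**, 873 (2021).
11. B. Kongtragool and S. Wongwises, "Thermodynamic analysis of a Stirling engine including dead volumes of hot space, cold space and regenerator," Renew. Energy **31**, 345 (2006).
12. T. Kroetz, "Revisiting and comparing the Carnot cycle and the Otto cycle," arXiv:2612.01771 (2026).
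13. M. W. Zemansky and R. H. Dittman, *Heat and Thermodynamics* (McGraw-Hill, London, 1997).
14. E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (American Mathematical Society, Providence, 2001), Theorem 1.14.
15. W. S. Loud, "Boundedness and convergence of solutions of $x''+cx'+g(x)=e(t)$," Duke Math. J. **24**, 63 (1957).
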